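\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fld}{fld}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\mk}{mk}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\cf}{cf}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ag}{\mathfrak a_g}
\newcommand{\res}{\mathbin{\upharpoonright}}
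\newcommand{\HC}{\mathrm{HC}}

\begin{document}

\title[Optimal tight cofinitary groups]{Optimal tight cofinitary groups for every regular value of $\ag$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$ have uncountable cofinality. We force over $L$ that $\ag=\mathfrak d=\kappa$ and $\mathfrak c=\lambda$, that the reals have a $\Delta^1_3$ well-order, and that $\ag$ is witnessed by a tight cofinitary group of the least possible complexity: $\Pi^1_1$ if $\kappa=\aleph_1$, and $\Pi^1_2$ otherwise. The case $\kappa=\aleph_1$, $\lambda=\aleph_2$ is due to Fischer, Schembecker and Schrittesser. We also prove in ZFC that a $\Pi^1_1$ tight cofinitary group exists exactly when the constructible reals are non-meager.
\end{abstract}

\maketitle

\section{Introduction}

A group of permutations of $\omega$ is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. It is \emph{maximal} if no larger group is cofinitary, and $\ag$ is the least size of a maximal cofinitary group. The basic forcing for such groups is due to Zhang \cite{Zh}, and the lower bound $\mathrm{non}(\mathcal M)\leq\ag$ to Brendle, Spinas and Zhang \cite{BSZ}. We refer to \cite{Bl} for the other cardinal characteristics.

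Maximal cofinitary groups can have simple definitions. Kastermans \cite{Ka} found a co-analytic one in $L$, and Fischer, Schrittesser and T\"ornquist \cite{FST} found one which also survives Cohen forcing. Horowitz and Shelah \cite{HS} constructed a Borel one in ZFC, necessarily of size $\mathfrak c$. For integers $2\leq m<n$, Fischer, Friedman, Schrittesser and T\"ornquist \cite{FFST} obtained a $\Pi^1_2$ witness to $\ag=\mathfrak d=\aleph_m<\mathfrak c=\aleph_n$. They remark, without giving a proof, that larger values can be reached with Jensen coding.

Harrington \cite{Ha} showed that a $\Delta^1_3$ well-order of the reals is compatible with a large continuum, and Fischer and Friedman \cite{FF} combined such a well-order with $\mathfrak d=\aleph_1<\mathfrak c=\aleph_2$. Fischer, Schembecker and Schrittesser \cite{FSS} joined the two subjects by means of \emph{tightness}, a strengthening of maximality taken from \cite{FSw}. Their main theorem is the consistency of $\ag=\mathfrak d=\aleph_1<\mathfrak c=\aleph_2$ with a $\Delta^1_3$ well-order and a co-analytic tight cofinitary group. We extend it to every regular value of $\ag=\mathfrak d$ and every compatible value of $\mathfrak c$. Pointclasses are lightface unless printed in bold.

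\begin{thm}\label{main}
Assume $V=L$. Let $\kappa\leq\lambda$ be cardinals, with $\kappa$ regular and uncountable and $\cf(\lambda)>\omega$. In some cofinality preserving generic extension:
\begin{enumerate}
\item $\ag=\mathfrak b=\mathfrak d=\kappa$ and $\mathfrak c=\lambda$;
\item there is a $\Delta^1_3$ well-order of the reals;
\item there is a tight cofinitary group of size $\kappa$, which is $\Pi^1_1$ if $\kappa=\aleph_1$ and $\Pi^1_2$ if $\kappa>\aleph_1$;
\item if $\kappa>\aleph_1$, then every cardinal in $[\kappa,\lambda]$, regular or singular, is the size of a $\mathbf\Pi^1_2$ tight cofinitary group.
\end{enumerate}
\end{thm}

The complexity of these groups is optimal: a tight group is never analytic, and one of size greater than $\aleph_1$ is never $\mathbf\Sigma^1_2$ (Lemma~\ref{thin}). The complexity of the well-order is optimal when CH fails, by Mansfield's theorem. Singular values of $\ag$ are not covered.

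For $\kappa=\aleph_1$ we replace the preservation theorems of \cite{FSS} by an exact criterion.

\begin{thm}\label{criterion}
For every real $a$ there is a $\Pi^1_1(a)$ cofinitary group $\calG^a\in L[a]$ such that the following are equivalent:
\begin{enumerate}
\item $L[a]\cap2^\omega$ is non-meager;
\item $\calG^a$ is tight;
\item there is a $\Sigma^1_2(a)$ tight cofinitary group;
\item some maximal cofinitary group is a subset of $L[a]$.
\end{enumerate}
\end{thm}

It follows that a $\Sigma^1_2$ maximal cofinitary group yields a $\Pi^1_1$ one of the same size, which answers the last question of \cite{FSS}. Millhouse and Schembecker \cite{MS} had proved a version for generating sets under additional hypotheses.

Section~\ref{s:tight} recalls tightness. Section~\ref{s:words} develops the finite combinatorics behind all our groups. It refines Zhang's extension lemmas by a coding which, like that of \cite{FFST}, needs a genericity assumption on the group being extended. Theorem~\ref{criterion} is proved in Section~\ref{s:coanalytic}. The closest earlier argument is Pelayo G\'omez's construction \cite{PG} of a tight mad family from $\mathfrak d=\aleph_1$. That construction also applies its hypothesis twice, with a closure point in between, and keeps later members of the family away from reserved finite sets. The use of uniformization to reach $\Pi^1_1$ follows T\"ornquist \cite{To}.

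Section~\ref{s:small} proves Theorem~\ref{main} for $\kappa=\aleph_1$. Its forcing draws on Jensen's \cite{Jen}, on the uniqueness argument for products of Kanovei and Lyubetsky \cite{KL}, and on Sacks coding \cite{FF}. Section~\ref{s:large} treats $\kappa>\aleph_1$. There we use Galvin's method for colorings \cite{Ga} and almost disjoint coding \cite{JS} to add reals which certify themselves, and we let each such real select a generator from a generic perfect family. Both sections index the coding by Cohen subsets of $\omega_1$; for a related use of these see \cite{Ho}. The last two sections contain applications and questions.

\section{Tight cofinitary groups}\label{s:tight}

Functions are identified with their graphs, and ``almost all'' means all but finitely many. We use the following standard facts \cite{Je}. Every $\Pi^1_1(a)$ relation has a $\Pi^1_1(a)$ uniformization. A $\Sigma^1_2(a)$ set without a perfect subset is contained in $L[a]$ (Mansfield--Solovay). A set of reals is $\Pi^1_2$ iff it is $\Pi_1$ over $\HC$, the hereditarily countable sets.

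\begin{defi}[\cite{FSw,FSS}]
Let $\calG$ be a cofinitary group and $T\subseteq\omega^{<\omega}$ a nonempty tree of injective sequences.
\begin{enumerate}
\item $T$ is \emph{$\calG$-positive} if for every $t\in T$ and finite $E\subseteq\calG$ there is $t'\supseteq t$ in $T$ with $t'\setminus t\not\subseteq\bigcup E$.
\item A function $g$ \emph{densely diagonalizes} $T$ if for every $t\in T$ there is $t'\supseteq t$ in $T$ such that $t'\setminus t$ meets $g$.
\item $\calG$ is \emph{tight} if any countably many $\calG$-positive trees are densely diagonalized by a single element of $\calG$.
\end{enumerate}
\end{defi}

By repeated use of (1), the set $(t'\setminus t)\setminus\bigcup E$ can be made as large as we wish. The next lemma is essentially in \cite{FSw}.

\begin{lem}\label{thin}
A tight cofinitary group $\calG$ is maximal and has no perfect subset. Hence it is not analytic, and if it is $\Sigma^1_2(a)$, then it is a subset of $L[a]$ of size $\aleph_1$.
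\end{lem}

\begin{proof}
The initial segments of an injection which is eventually different from all members of $\calG$ would form a positive tree that no member densely diagonalizes. So $\calG$ is maximal and uncountable. If $T$ is a perfect tree with all branches in $\calG$, then $T$ is positive. A member $g$ which densely diagonalizes $T$ agrees infinitely often with comeager many branches, hence with a member of $\calG$ other than $g$. This is impossible.
\end{proof}

We also need Bartoszy\'nski's characterization of category \cite{Ba}, in a form for inner models.

\begin{lem}\label{slalom}
Let $M$ be an inner model of ZFC. Suppose that for every $h\in\omega^\omega$ there is a sequence $S\in M$ with $|S(k)|\leq k$ for all $k$ and $h(k)\in S(k)$ for infinitely many $k$. Then $M\cap2^\omega$ is non-meager.
\end{lem}

\begin{proof}
Given a meager set $A$, fix $y\in2^\omega$ and an interval partition $\langle I_n\rangle$ such that no member of $A$ agrees with $y$ on infinitely many $I_n$. Since $M\cap\omega^\omega$ is unbounded, there is an interval partition $\langle J_m\rangle\in M$ such that infinitely many $J_m$ include some $I_n$ (see \cite[Sections 2 and 5]{Bl}). Call these $m$ good.

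Let $h(k)$ code the map $m\mapsto y\res J_m$ restricted to $k^2$ good indices, and take $S$ for $h$. We may assume that each member of $S(k)$ codes a map defined on $k^2$ indices, with value in $2^{J_m}$ at $m$. In $M$, go through $S(1),S(2),\dots$ and select from each member an index not selected before, with its value. This is possible since $1+\dots+k\leq k^2$. A real in $M$ which extends all selected values agrees with $y$ on infinitely many good $J_m$, so it is not in $A$.
\end{proof}

\section{Finite extensions and coding into every new word}\label{s:words}

Fix a cofinitary group $\calG$. From now on $E$ denotes a finite subset of the group with $1\in E=E^{-1}$. The letter $B$ denotes a finite subset of $\omega$, and $s$ a finite partial injection on $\omega$. We write $\fld(s)=\dom(s)\cup\ran(s)$, $EB=\{g(b):g\in E,\ b\in B\}$ and $Ep=E\{p\}$. The number of points fixed by some member of $E\setminus\{1\}$ is denoted by $\phi(E)$.

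A \emph{word} is an element of $(\calG*\langle x\rangle)\setminus\calG$. It has a unique reduced form
\[
w=g_lx^{\varepsilon_l}g_{l-1}\cdots g_1x^{\varepsilon_1}g_0,
\]
where $l=|w|\geq1$, $\varepsilon_i=\pm1$, and $g_i\neq1$ whenever $0<i<l$ and $\varepsilon_{i+1}=-\varepsilon_i$. It is an \emph{$E$-word} if all the coefficients $g_i$ lie in $E$. It is \emph{cyclic} if $g_0=1$ and either $g_l\neq1$ or $\varepsilon_1=\varepsilon_l$. Every word is conjugate to a cyclic word or to a member of $\calG\setminus\{1\}$.

Substituting $s$ for $x$ gives a partial injection $w[s]$ with $|w[s]|\leq|s|$. Its pairs are the $(g_0^{-1}(a_1),g_l(b_l))$, where $a_1,b_1,\dots,a_l,b_l$ is a \emph{path}, that is, $b_i=s^{\varepsilon_i}(a_i)$ and $a_{i+1}=g_i(b_i)$. We call the passage from $a_i$ to $b_i$ a \emph{step}.

\begin{defi}
The sets $Q_k=\{4k,\dots,4k+3\}$ are called \emph{cells}. Let
\[
P_k=\{(4k,4k+1),(4k+2,4k+3)\},\qquad \mk(f)=\{k:P_k\subseteq f\}.
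\]
The members of $\mk(f)$ are the \emph{marks} of $f$. Fix a recursive sequence of \emph{labels} $\sigma_k\in2^{<\omega}$ in which every string occurs infinitely often. We say that $f$ \emph{displays} $z\in2^\omega$ if the labels of its marks have unbounded length and $\sigma_k\subseteq z$ for almost all $k\in\mk(f)$.
\end{defi}

A permutation displays at most one real, and computes that real. Both ``$f$ displays $z$'' and ``$f$ displays some real'' are arithmetical.

\begin{defi}
A finite partial injection $s'\supseteq s$ is an \emph{$(E,B)$-extension} of $s$ if
\begin{enumerate}
\item $\fix(w[s'])=\fix(w[s])$ for every cyclic $E$-word $w$, and
\item $w[s']\cap(B\times B)=w[s]\cap(B\times B)$ for every $E$-word $w$.
\end{enumerate}
It is \emph{silent} if also $\mk(w[s'])=\mk(w[s])$ for every $E$-word $w$.
\end{defi}

These relations are transitive, and they persist when $E$ or $B$ shrinks.

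Call a permutation $f$ \emph{free over $\calG$} if $w[f]$ has finitely many fixed points for every word $w$. Then $\langle\calG,f\rangle$ is cofinitary and canonically isomorphic to $\calG*\langle x\rangle$. Since only cyclic words need to be checked, $f$ is free provided that
\begin{equation}\label{free}
\parbox{.85\textwidth}{for every $E$ there is a finite $s\subseteq f$ such that each finite subset of $f$ is contained in an $(E,\emptyset)$-extension of $s$.}
\end{equation}

\subsection{Adding one pair}

\begin{lem}\label{fresh}
Let $s'=s\cup\{e\}$ be a partial injection, where $e$ is $(p,q)$ or $(q,p)$. Suppose that no member of $E\setminus\{1\}$ fixes $p$, and that $Ep$ is disjoint from $B\cup\fld(s)\cup\{q\}$. Then $s'$ is an $(E,B)$-extension of $s$. It is silent if no cell meets both $Ep$ and $E\fld(s)$.
\end{lem}

\begin{proof}
Consider a path in $s'$ for an $E$-word $w$. Suppose that $1\leq i<l$ and one of $b_i,a_{i+1}$ is $p$. The other lies in $Ep\cap\fld(s')=\{p\}$, so $g_i$ fixes $p$ and $g_i=1$. As $p$ belongs to only one of $\dom(s')$ and $\ran(s')$, we also get $\varepsilon_{i+1}=-\varepsilon_i$. But $w$ is reduced. So $p$ can occur only as $a_1$ or $b_l$.

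Thus every pair in $w[s']\setminus w[s]$ has an entry in $Ep$, and is not in $B\times B$. If $w$ is cyclic and this pair is a fixed point, then $a_1=g_l(b_l)$. The same argument now gives $g_l=1$ and $\varepsilon_1=-\varepsilon_l$, a contradiction.

Finally, if $k$ is a new mark, then $Q_k$ meets $Ep$. Under the additional hypothesis it misses $E\fld(s)$. Then $g_0(4k)$ and $g_0(4k+2)$ both lie in $\dom((s')^{\varepsilon_1})\setminus\fld(s)$, which has at most one element.
\end{proof}

\begin{cor}\label{onepair}
Let $s,E,B$ be given.
\begin{enumerate}
\item Any number can be put into the domain, or the range, by a silent $(E,B)$-extension with at most one new pair.
\item If $K$ is a finite partial injection disjoint from $\bigcup E$ and
\[
|K|>|E|\bigl(|B|+8|E||s|\bigr)+\phi(E)+|s|,
\]
then $s\cup\{e\}$ is a silent $(E,B)$-extension of $s$ for some $e\in K$.
\end{enumerate}
\end{cor}

\begin{proof}
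For (1), every sufficiently large $p$ satisfies Lemma~\ref{fresh}. For (2), let $C$ be the union of the cells meeting $E\fld(s)$, so that $|C|\leq8|E||s|$. Choose $(p,q)\in K$ such that $p\notin E(B\cup C)$, no member of $E\setminus\{1\}$ fixes $p$, and $q\notin\ran(s)$.
\end{proof}

We also obtain a version of the lower bound from \cite{BSZ}.

\begin{cor}\label{lower}
If $\calG$ is maximal, then for every $h\in\omega^\omega$ there is $g\in\calG$ with $h(k)\in\{g(i):i<k\}$ for infinitely many $k$. Hence $|\calG|\geq\mathfrak b$, and $M\cap2^\omega$ is non-meager for every inner model $M\supseteq\calG$ of ZFC.
\end{cor}

\begin{proof}
Suppose that $h$ is a counterexample. Then $h(k)\geq k$ for almost all $k$. Build a permutation $f$ by putting the least missing number $q$ alternately into the domain and into the range. Match $q$ with $p=h(k)$, where $k$ exceeds $q$ and all numbers used so far, and $h(k)\geq k$. For each $E$, Lemma~\ref{fresh} applies with $B=\emptyset$ to almost all of these additions. So $f$ is free over $\calG$, contradicting maximality. The last assertion follows from Lemma~\ref{slalom}.
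\end{proof}

\subsection{Adding one mark}

\begin{defi}
For a set $D$ of permutations, $k$ is \emph{$D$-scattered} if $g(a)$ and $h(b)$ lie in different cells whenever $a\neq b$ are in $Q_k$ and $g,h\in D$ are not both $1$. A cofinitary group is \emph{scattering} if for every finite subset $D$ and every $\sigma\in2^{<\omega}$ there are infinitely many $D$-scattered $k$ with $\sigma_k=\sigma$.
\end{defi}

The trivial group is scattering, and so is the union of a chain of scattering groups. In the next two lemmas $\calG$ is scattering and $s,E,B,\sigma$ are arbitrary.

\begin{lem}\label{mark}
For every $E$-word $w$ there are $k$ with $\sigma_k=\sigma$ and an $(E,B)$-extension $s'$ of $s$ with $2|w|$ new pairs, such that $\mk(w[s'])=\mk(w[s])\cup\{k\}$ and no other $E$-word gains a mark.
\end{lem}

\begin{proof}
Enlarge $B$ to contain $\fld(s)$ and every point at which two distinct members of $E$ agree. Let $D=\{gh:g,h\in E\}$ and $l=|w|$. Choose a $D$-scattered $k$ with label $\sigma$ and $DQ_k\cap B=\emptyset$. Put
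\[
u_0=4k,\quad u_l=4k+1,\quad v_0=4k+2,\quad v_l=4k+3.
\]
Call the sets $Du_i$ and $Dv_i$ \emph{clusters}. Choose $u_i,v_i$ for $0<i<l$ one at a time, so large that no cell meeting the new cluster meets $B$ or an earlier cluster. All clusters are then disjoint from each other and from $B$.

Put $a_i=g_{i-1}(u_{i-1})$ for $1\leq i\leq l$, $b_i=u_i$ for $1\leq i<l$, and $b_l=g_l^{-1}(u_l)$. Add a chain of $l$ pairs so that $(s')^{\varepsilon_i}(a_i)=b_i$, and add a second chain in the same way using the $v_i$. The only possible coincidence within a chain is $b_i=a_{i+1}$. In that case $g_i=1$, so $\varepsilon_i=\varepsilon_{i+1}$. Hence $s'$ is a partial injection, and $P_k\subseteq w[s']$.

Consider a path for an $E$-word $w'$ which uses a new pair. A member of $E$ sends an entry of a new pair to a point of the same cluster. So the whole path uses new pairs from one chain. Two consecutive steps cannot use the same pair. Indeed, its entries lie in different clusters, so the second step would undo the first. The coefficient between them would fix a point outside $B$ and so equal $1$, whereas $w'$ is reduced. The path therefore runs monotonically along its chain, and the resulting pair of $w'[s']$ has its entries in two different clusters of that chain. This pair is neither a fixed point nor in $B\times B$.

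Suppose that it belongs to some $P_j$. Its entries lie in one cell, so the two clusters are the outer ones. As $k$ is $D$-scattered, the pair is $(u_0,u_l)$ or $(v_0,v_l)$, and $j=k$. The path traverses the whole chain. Hence $w'$ has the same exponents as $w$, and corresponding coefficients agree at a point outside $B$. So $w'=w$.
\end{proof}

\begin{lem}\label{scatter}
Let $F$ be a finite set of $E$-words and $m\in\omega$. There are $k\geq m$ with $\sigma_k=\sigma$ and a silent $(E,B)$-extension $s'$ of $s$ with at most $4\sum_{w\in F}|w|$ new pairs, such that $k$ is $(E\cup\{w[f]:w\in F\})$-scattered for every permutation $f\supseteq s'$.
\end{lem}

\begin{proof}
Choose an $E$-scattered $k\geq m$ with label $\sigma$ and $EQ_k\cap\fld(s)=\emptyset$. For each $a\in Q_k$ and $w\in F$ in turn, evaluate $w$ at $a$. Whenever a step is undefined, add a pair which sends it to a new point $p$, and say that $p$ and this pair are introduced for $a$. Take $p$ large enough for the silent case of Lemma~\ref{fresh}, and so large that no cell meeting $Ep$ meets $EQ_k$ or an earlier $Ep'$. The sets $Ea$ and $Ep$ are pairwise disjoint and miss $\fld(s)$. Let $Y_a$ be the union of $Ea$ and the sets $Ep$ with $p$ introduced for $a$.

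We check inductively that each step of an evaluation at $a$ starts in $Y_a$ and ends at a point introduced for $a$, along the pair which introduced that point. The step starts at $g_0(a)$, or at $g_i(p)$ where $p$ ended the previous step. This point is in $Y_a$. Pairs introduced for $b$ have both entries in $Y_b$, so the pair used was introduced for $a$. If the step led away from the point $p'$ introduced by this pair, we would have $g_i(p)=p'$. Then $p=p'$ and $g_i=1$, and the step would undo the previous one, although $w$ is reduced.

Thus $w[s'](a)\in Ep$ for some $p$ introduced for $a$. The conclusion follows from the choice of $k$ and of these points.
\end{proof}

\section{Co-analyticity and indestructibility of tightness}\label{s:coanalytic}

\subsection{Adjoining a generator which meets blocks}

\begin{defi}
A \emph{block of rank $n$} is a partial injection on $\omega$ of size $N_n=2^{n^2}$. A family $\calK$ of blocks is \emph{sparse} if the number of its members of rank $n$ is finite and $o(n)$. A permutation $g$ is \emph{$\calK$-null} if for every $\epsilon>0$ almost all $K\in\calK$ satisfy $|g\cap K|\leq\epsilon|K|$.
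\end{defi}

Countably many sparse families are included, modulo finite sets, in a single sparse family: take the union of sufficiently late tails.

\begin{prop}\label{step}
Let $\calG$ be a countable scattering group and $z\in2^\omega$. Let $\calH\subseteq\calK$ be sparse, and suppose that all members of $\calG$ are $\calH$-null. There is a permutation $f$, free over $\calG$, such that
\begin{enumerate}
\item $\langle\calG,f\rangle$ is scattering;
\item $f$ meets almost all blocks in $\calH$;
\item every member of $\langle\calG,f\rangle\setminus\calG$ is $\calK$-null and displays $z$.
\end{enumerate}
Moreover, $f$ is uniformly arithmetical in $z$, $\calH$, $\calK$ and an enumeration of $\calG$.
\end{prop}

\begin{proof}
After discarding finitely many blocks, $\calK$ has at most $n$ blocks of each rank $n$. Let $B_n$ be the union of the fields of its blocks of rank less than $n$. For $n\geq1$ we have $|B_n|\leq2n^2N_{n-1}$. Let $E_0\subseteq E_1\subseteq\cdots$ exhaust $\calG$ so slowly that, for almost all $n$, both $|E_n|$ and $\phi(E_n)$ are at most $n$ and $\bigcup E_n$ covers at most half of each block of rank $n$ in $\calH$.

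There are countably many requirements of two kinds. For each word $w$ and each $m$, we must apply Lemma~\ref{mark} to $w$ with the label $z\res m$. For each $E,F,\sigma,m$, we must apply Lemma~\ref{scatter}. Assign the requirements to distinct stages, in such a way that a requirement at stage $n$ involves only elements of $E_n$ and needs at most $n$ new pairs.

Start with $s_0=\emptyset$. At stage $n$, pass from $s_n$ to $s_{n+1}$ by the following $(E_n,B_n)$-extensions. First put $n$ silently into the domain and range. Next meet the requirement of stage $n$, if there is one. Finally, for each $K\in\calH$ of rank $n$ in turn, add a pair from $K$ silently if this is possible. Then $|s_{n+1}|\leq(n+1)(n+2)$. Let $f=\bigcup_ns_n$.

By \eqref{free}, $f$ is free, and the requirements of the second kind give (1). During stage $n$ the bound in Corollary~\ref{onepair}(2) is $O(n^4N_{n-1})$, which is eventually less than $N_n/2$. Applying the corollary to $K\setminus\bigcup E_n$ gives (2).

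Once $w$ is an $E_n$-word, it gains marks only from its own requirements. So $w[f]$ displays $z$. If moreover $K\in\calK$ has rank $n$, then $K\subseteq B_m\times B_m$ for all $m>n$, and so $w[f]\cap K\subseteq w[s_{n+1}]$. This set has at most $(n+1)(n+2)$ elements. Hence $w[f]$ is $\calK$-null.

Each choice is of a finite object with an arithmetical property. Always taking the least one gives the last assertion.
\end{proof}

\subsection{Preservation of tightness}

Work in an inner model $M$ of $\mathrm{ZFC}+\mathrm{CH}$, and list its sparse families as $\langle\calH_\alpha:\alpha<\omega_1^M\rangle$. At stage $\alpha$, let $\calG_\alpha$ be the group generated by $\{f_\beta:\beta<\alpha\}$. Choose a sparse $\calK_\alpha\supseteq\calH_\alpha$ which includes each earlier $\calK_\beta$ modulo a finite set, and choose any real $z_\alpha$. Obtain $f_\alpha$ from Proposition~\ref{step} applied to $\calG_\alpha$, $z_\alpha$ and $\calK_\alpha$. Here we take $\calH=\calH_\alpha$ if all members of $\calG_\alpha$ are $\calH_\alpha$-null, and $\calH=\emptyset$ otherwise. The group $\calG=\bigcup_\alpha\calG_\alpha$ is cofinitary, and for every $\delta<\omega_1^M$,
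\begin{equation}\label{tail}
\text{every member of $\calG\setminus\calG_\delta$ is $\calK_\delta$-null.}
\end{equation}

\begin{thm}\label{preserve}
If $M\cap2^\omega$ is non-meager, then $\calG$ is tight.
\end{thm}

\begin{proof}
Since $M$ satisfies CH, the hypothesis gives $\omega_1^M=\omega_1$. It also implies that $M$ meets every comeager subset of $\prod_nY_n$, whenever $\langle Y_n\rangle\in M$ is a sequence of infinite sets of blocks, each with the discrete topology.

Let countably many positive trees be given. For each of these trees $T$ and each $t\in T$, form the set of blocks contained in $t'\setminus t$ for some $t'\supseteq t$ in $T$. List these sets as $\calD_j$, $j\in\omega$. It suffices to find an element of $\calG$ which meets a block from each $\calD_j$.

Fix $j$ and a finite $E\subseteq\calG$. By positivity, $\calD_j$ has blocks of every rank disjoint from $\bigcup E$. Among the sequences whose $n$th term is a block of rank $n$, comeager many have infinitely many such terms. One of them lies in $M$, and its range is some $\calH_{\beta(E,j)}$. Choose a limit $\delta<\omega_1$ such that $\beta(E,j)<\delta$ for all $j$ and all finite $E\subseteq\calG_\delta$. For all such $E$ and $j$, infinitely many blocks in $\calK_\delta\cap\calD_j$ are disjoint from $\bigcup E$.

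In $M$, write $\calG_\delta$ as an increasing union of finite sets $E_n$. Let $Y_n$ consist of the blocks in $\calK_\delta$ of rank at least $n$ which are disjoint from $\bigcup E_n$. Each $Y_n$ has infinite intersection with each $\calD_j$. So there is $\langle K_n\rangle\in M\cap\prod_nY_n$ such that for every $j$ we have $K_n\in\calD_j$ for infinitely many $n$.

The family $\{K_n:n\in\omega\}\subseteq\calK_\delta$ is sparse, so it is some $\calH_\alpha$. A member of $\calG_\delta$ misses almost all its blocks, and the other members of $\calG$ are $\calH_\alpha$-null by \eqref{tail}. Therefore $f_\alpha$ meets almost all blocks in $\calH_\alpha$, and in particular one from each $\calD_j$.
\end{proof}

\subsection{The co-analytic definition}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Take $M=L[a]$ and list the $\calH_\alpha$ in its canonical order. We first choose the reals $z_\alpha$.

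A countable injective sequence of reals is coded by a well-order of a subset of $\omega$ with a real attached to each point. Let $D$ be the set of $L[a]$-least codes of pairs $(\vec z,\calH_\alpha)$, where $\vec z\in L[a]$ is such a sequence of length $\alpha<\omega_1^{L[a]}$. This set is $\Sigma^1_2(a)$. By uniformization there is a $\Pi^1_1(a)$ set $U$ consisting of exactly one real $d\oplus y$ for each $d\in D$. We say that $d\oplus y$ codes whatever $d$ codes. By Shoenfield absoluteness, $U$ is the same in $L[a]$ as in $V$.

Recursively, let $z_\alpha$ be the unique member of $U$ which codes $\langle z_\beta:\beta<\alpha\rangle$, and let $Z$ be the set of all $z_\alpha$. Then $z\in Z$ iff $z\in U$ and each term of the sequence coded by $z$ is in $U$ and codes the sequence of earlier terms. Equality of coded injective sequences is arithmetical, as it says that the same reals occur in the same order. So $Z$ is $\Pi^1_1(a)$.

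Run the construction with these $z_\alpha$. The real $z_\alpha$ supplies $\calH_\alpha$ and an enumeration of the earlier stages. So we may choose $(\calK_\alpha,f_\alpha)$ from $z_\alpha$ and the earlier pairs by a fixed arithmetical rule. Let $\calG^a$ be the resulting group.

Let $A(z,y)$ say that $y$ attaches a pair to $z$ and to each term of the sequence coded by $z$, in accordance with this rule. This relation is arithmetical. For $z=z_\alpha$ it holds exactly when the attached pairs are the $(\calK_\beta,f_\beta)$ with $\beta\leq\alpha$. Every member of $\calG_{\alpha+1}\setminus\calG_\alpha$ displays $z_\alpha$. Hence $g\neq1$ belongs to $\calG^a$ iff $g$ displays some real and, for every $z$ displayed by $g$,
\[
z\in Z\ \wedge\ \forall y\,\bigl(A(z,y)\rightarrow g\text{ is generated by the permutations listed in }y\bigr).
\]
This is $\Pi^1_1(a)$.

Now (1)$\Rightarrow$(2) is Theorem~\ref{preserve}, (2)$\Rightarrow$(3) is trivial, (3)$\Rightarrow$(4) is Lemma~\ref{thin}, and (4)$\Rightarrow$(1) is Corollary~\ref{lower}.
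\end{proof}

\section{Adjoining a well-order when $\ag=\aleph_1$}\label{s:small}

Fix $\lambda$ as in Theorem~\ref{main}. In this section and the next, $W=L[H]$ is obtained by adding $\lambda$ Cohen subsets of $\omega_1$ with countable conditions. It has the same cofinalities and the same countable sequences of ordinals as $L$. It satisfies CH and $\lambda^{\aleph_0}=\lambda\leq2^{\aleph_1}$.

\subsection{A product with a $\Pi^1_2$ set of generics}

Closed sets and continuous functions are identified with their codes. A \emph{box} is a countable function $p$ whose values are nonempty perfect subsets of $2^\omega$. We put $[p]=\prod_{i\in\dom(p)}p(i)$. We write $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(i)\subseteq p(i)$ for all $i\in\dom(p)$.

We carry out a recursion of length $\omega_1$ in $L$. At stage $\delta$, let $M_\delta$ be the least $L_\mu$ which satisfies $\mathrm{ZF}^-$ and ``every set is countable'', and which contains $\delta$ and the sequence of all objects chosen earlier. A \emph{$\delta$-task} is a pair $\tau=(p_\tau,f_\tau)\in M_\delta$ such that
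\begin{itemize}
\item $p_\tau$ is a box whose domain is a nonempty subset of $2^\delta$;
\item $f_\tau:[p_\tau]\to2^\omega$ is continuous;
\item for each $t\in\dom(p_\tau)$, the set $\{u:f_\tau(u)=u(t)\}$ is nowhere dense in $[p_\tau]$.
\end{itemize}

\begin{lem}\label{boxes}
There are boxes $r_\tau\leq p_\tau$ with $\dom(r_\tau)=\dom(p_\tau)$, one for each $\delta$-task, such that
\begin{enumerate}
\item the sets $r_\tau(t)$ are disjoint for distinct pairs $(\tau,t)$;
\item each image $f_\tau''[r_\tau]$ is disjoint from each $r_{\tau'}(t)$;
\item no set $r_\tau(t)$ or $f_\tau''[r_\tau]$ includes a nonempty perfect set from $M_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let each $r_\tau(t)$ range over the nonempty compact subsets of $p_\tau(t)$, with the Vietoris topology. The product of these countably many spaces is compact and metrizable, and comeager many of its points have all coordinates perfect. Each of the countably many instances of (1)--(3) defines an open set. By the Baire category theorem it suffices to show that each is dense.

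A nonempty basic open set contains all tuples of the form $r_\tau(t)=\{u_{\tau,t,j}:j<n_{\tau,t}\}$, where the $u_{\tau,t,j}$ range independently over certain nonempty relatively open subsets of $p_\tau(t)$, and almost all $n_{\tau,t}$ equal $1$. For such tuples $[r_\tau]$ is finite, so (3) holds. An instance of (1) or (2) becomes a finite list of inequalities, either between two distinct variables or of the form
\[
f_\tau\bigl(\langle u_{\tau,t,j(t)}\rangle_t\bigr)\neq u_{\tau',t',j'}.
\]
Each holds on a dense open set of values of the variables. If the variable on the right occurs on the left, this follows from the definition of a task. Otherwise it follows because that variable ranges over a set without isolated points.
\end{proof}

At stage $\delta$ choose the $L$-least such family. For $t\in2^\delta$ put
\[
C_t=\bigcup\{r_\tau(t):t\in\dom(r_\tau)\},\qquad
R_\delta=\bigcup_\tau f_\tau''[r_\tau],\qquad
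Y_\delta=R_\delta\cup\bigcup_{t\in2^\delta}C_t.
\]
The sets $R_\delta$ and $C_t$, for $t\in2^\delta$, are pairwise disjoint. By (3), $Y_\delta$ is a countable union of compact sets, each nowhere dense relative to every perfect set in $M_\delta$. By compactness these properties are absolute, and the recursion is $\Sigma_1$ over $\HC$. Hence, in any model with $\omega_1=\omega_1^L$, the set
\[
S=2^\omega\setminus\bigcup_{\delta<\omega_1}R_\delta
\]
is $\Pi^1_2$, and the relation ``$s\in C_t$'' is $\Sigma_1$ over $\HC$.

\begin{defi}
Work in $W$ and let $X\in2^{\omega_1}$. A nonempty perfect set $P$ has \emph{$X$-level} $\gamma$ if $P\in M_\gamma$ and $P\cap Y_\beta\subseteq C_{X\res\beta}$ for all $\beta<\gamma$. For infinite $\calA\subseteq2^{\omega_1}$, the forcing $\bbJ_\calA$ consists of the boxes $p$ with $\dom(p)\subseteq\calA$ such that each $p(X)$ has some $X$-level.
\end{defi}

The set $2^\omega$ has level $0$, and levels pass to nonempty relatively clopen subsets. Moreover,
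\begin{equation}\label{raise}
\text{if $\gamma\leq\delta$, a set of $X$-level $\gamma$ has a subset of $X$-level $\delta$.}
\end{equation}
Indeed, $M_\delta$ sees that $\bigcup_{\gamma\leq\beta<\delta}Y_\beta$ is meager in the given set, and so it contains a perfect subset avoiding this union. By CH and the $\Delta$-system lemma, $\bbJ_\calA$ is $\aleph_2$-cc.

A generic filter $G$ determines reals $\vec s=\langle s_X:X\in\calA\rangle$ such that
\begin{equation}\label{filter}
p\in G\iff\vec s\res\dom(p)\in[p].
\end{equation}
For the implication from right to left, note that densely many conditions either extend $p$ or are disjoint from $p$ in some coordinate.

\begin{lem}\label{guess}
In $W$, for all large regular $\theta$ and all $b\in H_\theta$, there is a countable $N\prec H_\theta$ with $b\in N$ whose transitive collapse belongs to $M_{N\cap\omega_1}$.
\end{lem}

\begin{proof}
In $L$, take a countable $N_0\prec L_\theta$ which contains the forcing adding $H$, a given condition, and a name for $b$. Let $L_\beta$ be its collapse and $\delta=N_0\cap\omega_1$. The ordinal $\delta$ is uncountable in $L_\beta$ and countable in $M_\delta$, so $L_\beta\in M_\delta$. In $M_\delta$ choose an $L_\beta$-generic filter $\bar H$ containing the image of the given condition. The union of its preimage is a condition. It forces that $N_0[H]$ is elementary in $H_\theta$, has the same ordinals as $N_0$, and collapses to $L_\beta[\bar H]\in M_\delta$.
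\end{proof}

\begin{lem}\label{fusion}
Let $p\in\bbJ_\calA$, let $\gamma<\omega_1$, and let $\dot y$ name an $\omega$-sequence of ordinals. There are a countable $\delta>\gamma$, a condition $q\leq p$ with infinite domain, and a continuous function $f$ on $[q]$ such that:
\begin{enumerate}
\item $q$ forces $\dot y=f(\vec s\res\dom(q))$, and $f(u)\res n$ takes at most $2^{n^2}$ values;
\item each $q(X)$ has $X$-level $\delta$, and $X\mapsto X\res\delta$ is injective on $\dom(q)$;
\item if $\dot y$ names an element of $2^\omega$, then the copies $\bar q,\bar f$ of $q,f$ under this reindexing belong to $M_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $N$ from Lemma~\ref{guess} containing all the data, and put $\delta=N\cap\omega_1$. Enumerate $\calA\cap N$ injectively as $\langle X_i:i\in\omega\rangle$, and let $\langle\delta_n\rangle$ be increasing and cofinal in $\delta$.

We construct boxes $p=p_0\geq p_1\geq\cdots$ in $N$, together with a partition of $p_n(X_i)$ into $2^{n-i}$ perfect \emph{pieces} for each $i<n$. A \emph{component} of $p_n$ is obtained by replacing each of these $n$ coordinates by one of its pieces. There are at most $2^{n^2}$ components. We require each to be a condition deciding $\dot y\res n$.

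Given $p_n$, add $X_n$ to its domain with value $2^\omega$ if necessary, and regard this coordinate as one piece. Replace each piece by two disjoint nonempty relatively clopen subsets of diameter at most $2^{-n}$. By \eqref{raise}, shrink these to sets of level at least $\delta_n$. Now treat the finitely many components in turn: extend the current one to decide $\dot y\res(n+1)$, and replace the pieces involved and the remaining coordinates by those of the extension. This gives $p_{n+1}\in N$.

Let $q(X_i)=\bigcap_{n>i}p_n(X_i)$. This set is perfect, and $q(X_i)\cap Y_\beta\subseteq C_{X_i\res\beta}$ for all $\beta<\delta$. Let $f(u)\res n$ be the value decided by the component of $p_n$ to which $u$ belongs.

The collapse of $N$ fixes reals and sends $X_i$ to $X_i\res\delta$. Its range $\bar N$ is a countable member of $M_\delta$. We may therefore choose the enumerations in $M_\delta$ and perform the recursion there, always taking the first suitable element of $\bar N$. Then $\bar q\in M_\delta$, which gives (2) and shows that $q$ is a condition. We also get (3), and (1) follows from \eqref{filter}.
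\end{proof}

It follows that $\bbJ_\calA$ preserves $\omega_1$, hence all cofinalities, and that $L\cap\omega^\omega$ remains dominating. Given $h\in\omega^\omega$ in the extension, apply (1) to the sequence $n\mapsto h(2^{(n+1)^2})$. This verifies the hypothesis of Lemma~\ref{slalom} for $L$. So $L\cap2^\omega$ remains non-meager.

\begin{lem}\label{unique}
In $W[G]$ we have $S=\{s_X:X\in\calA\}$, and $X=\bigcup\{t:s_X\in C_t\}$ for each $X\in\calA$.
\end{lem}

\begin{proof}
By \eqref{raise} and density, $s_X\in Y_\beta$ implies $s_X\in C_{X\res\beta}$. So $s_X\in S$, and $s_X\in C_t$ implies $t\subseteq X$.

Suppose that $p$ forces $\dot y\in2^\omega$ to differ from every $s_X$. Take $\delta,q,f$ from Lemma~\ref{fusion}. For $X\in\dom(q)$ the closed set $\{u:f(u)=u(X)\}$ has empty interior, since otherwise a relatively clopen sub-box of $q$ would force $\dot y=s_X$. Thus $\tau=(\bar q,\bar f)$ is a $\delta$-task. Put $r(X)=r_\tau(X\res\delta)$ for $X\in\dom(q)$. Each $r(X)$ has $X$-level $\delta+1$, so $r$ is a condition below $q$. It forces $\dot y\in R_\delta$, and hence $\dot y\notin S$.

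The condition $r$ also forces $s_X\in C_{X\res\delta}$ for all $X\in\dom(p)$. We may take $\dot y$ to name a ground model real, with $p$ arbitrary and $\delta$ arbitrarily large. So for each $X$ there are unboundedly many $\delta$ with $s_X\in C_{X\res\delta}$.
\end{proof}

\subsection{The well-order}

\begin{proof}[Proof of Theorem~\ref{main} for $\kappa=\aleph_1$]
Let $F_\ell$ be the closed subset of $(2^\omega)^\omega\times(2^\omega\times2^\omega)$ coded by $\ell\in2^\omega$. For $\vec X\in(2^{\omega_1})^\omega$, let $\ell*\vec X\in2^{\omega_1}$ begin with $\ell$ and take the value $X_n(\alpha)$ at $\omega(1+\alpha)+n$. This operation is injective.

In $W$ we define a continuous increasing sequence $\langle\calA_\xi:\xi\leq\omega_1\rangle$ of sets of size $\lambda$. Let $\calA_0$ consist of $\lambda$ functions which begin with a code of the empty set. Given $\calA_\xi$, fix a $\bbJ_{\calA_\xi}$-name for a well-order $<_\xi$ of the reals which end-extends the earlier orders. This makes sense because the earlier forcings are factors of $\bbJ_{\calA_\xi}$. To form $\calA_{\xi+1}$, add every $\ell*\vec X$ such that $\vec X\in\calA_\xi^\omega$, the set $F_\ell$ is the graph of a partial function, and $\bbJ_{\calA_\xi}$ forces
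\[
\text{if }F_\ell(\langle s_{X_n}\rangle_n)=(y,y'),\text{ then }y<_\xi y'.
\]

Force with $\bbJ_\calA$, where $\calA=\calA_{\omega_1}$. The reals $s_X$ are distinct, and every real is a continuous image of countably many of them by Lemma~\ref{fusion}. So $\mathfrak c=\lambda$, and the union $<$ of the orders $<_\xi$, $\xi<\omega_1$, well-orders the reals. We have seen that $\mathfrak d=\aleph_1$ and that $L\cap2^\omega$ is non-meager. Theorem~\ref{criterion} gives a $\Pi^1_1$ tight group of size $\aleph_1$.

For $s\in S$ write $X^s=\bigcup\{t:s\in C_t\}$. We claim that $y<y'$ iff there are $\ell\in2^\omega$ and $s,s_0,s_1,\ldots\in S$ such that
\begin{equation}\label{order}
X^s=\ell*\langle X^{s_n}\rangle_n\quad\text{and}\quad(\langle s_n\rangle_n,(y,y'))\in F_\ell.
\end{equation}
Assume \eqref{order}. By Lemma~\ref{unique}, $X^s\in\calA\setminus\calA_0$, and $s_n$ is the generic real with index $X^{s_n}$. So $X^s$ was added at some stage $\xi+1$, and $y<_\xi y'$.

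Conversely, let $y<_\xi y'$. Lemma~\ref{fusion} for $\bbJ_{\calA_\xi}$ gives $q$ in the generic filter and a continuous $f$ on $[q]$ with $f(\vec s\res\dom(q))=(y,y')$. We may assume that $q$ forces this value to belong to $<_\xi$. Enumerate $\dom(q)$ injectively as $\vec X$, and let $\ell$ code the graph of $f$. By \eqref{filter}, $\ell*\vec X\in\calA_{\xi+1}$, and \eqref{order} follows.

The relation ``$X^s(\alpha)=i$'' is $\Sigma_1$ over $\HC$, and $X^s$ is total for $s\in S$. So on $S$ the failure of the equation in \eqref{order} is $\Sigma_1$. Hence $<$ is $\Sigma^1_3$, and being a linear order of the reals it is $\Delta^1_3$.
\end{proof}

\section{Tight groups and a well-order when $\ag>\aleph_1$}\label{s:large}

We now use a ccc iteration over $W$. To define a group at the level $\Pi^1_2$, we need to control exactly which reals serve as witnesses to our coding.

\subsection{Reals which certify themselves}

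In $L$, define $c_t:\dom(t)\times\omega\to2$ for $t\in2^{<\omega_1}$ by recursion along $<_L$. Let $L_{\mu(t)}$ be the least model of $\mathrm{ZF}^-$ of this form which contains $t$ and $\langle c_{t'}:t'<_Lt\rangle$. Let $c_t$ be the $L$-least function which is generic over $L_{\mu(t)}$ for finite approximations. If $X\in2^{\omega_1}$ has all its proper initial segments in $L$, and $m\in\omega$, define a coloring of pairs by
\[
c_{X,m}\{\alpha,\beta\}=c_{X\res\beta}(\alpha,m)\qquad(\alpha<\beta<\omega_1).
\]

\begin{lem}\label{colors}
In $W$, let $R\subseteq2^{\omega_1}\times\omega$ be finite and $h:R\to2$. Every uncountable family of pairwise disjoint finite subsets of $\omega_1$ has distinct members $a,b$ such that $c_{X,m}\{\alpha,\beta\}=h(X,m)$ for all $(X,m)\in R$, $\alpha\in a$ and $\beta\in b$.
\end{lem}

\begin{proof}
Take a countably infinite subfamily $\calD_0$. It lies in $L_\eta$ for some $\eta<\omega_1$, and we may assume that the distinct $X$ occurring in $R$ differ below $\eta$. Choose $b$ in the family with $\min(b)>\eta$. The nodes $X\res\beta$, for $X$ occurring in $R$ and $\beta\in b$, are distinct. List them as $t_1<_L\dots<_Lt_k$.

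If $t_i=X\res\beta$, let $\calD_i$ consist of those $a\in\calD_{i-1}$ such that $c_{t_i}(\alpha,m)=h(X,m)$ whenever $\alpha\in a$ and $(X,m)\in R$. Inductively, $\calD_{i-1}$ is an infinite disjoint family belonging to $L_{\mu(t_i)}$. So $\calD_i$ is infinite by genericity. Any $a\in\calD_k$ works.
\end{proof}

Fix in $L$ an almost disjoint family $\langle A_v:v\in L_{\omega_1}\rangle$ of infinite subsets of $\omega$, with a $\Sigma_1$ definition over $\HC$. Identifying sets with characteristic functions, put
\[
\dec(y)=\{v:y\cap A_v\text{ is finite}\}.
\]
For any subset of $L_{\omega_1}$, the $\sigma$-centered almost disjoint coding forcing \cite{JS} adds $y$ with $\dec(y)$ equal to that subset.

Say that a real $u$ \emph{presents} $X\in2^{\omega_1}$ if, for every $\alpha<\omega_1$, the set $\{m\in\omega:(\alpha,m)\in\dec(u)\}$ codes a structure isomorphic to some $(L_\mu,\in,X\res\alpha)$ with $X\res\alpha\in L_\mu$. For every $X\in2^{\omega_1}\cap W$, we can thus add a real presenting $X$ by $\sigma$-centered forcing. Below, $\oplus$ denotes interleaving.

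\begin{defi}
A real $z=r\oplus u\oplus y$ is a \emph{certificate for $r$} if $u$ presents some $X$ and, for every $n$, the sets
\[
H_{n,k}=\{\alpha<\omega_1:(n,k,\alpha)\in\dec(y)\}\qquad(k\in\omega)
\]
cover $\omega_1$ and are $0$-homogeneous for $c_{X,2n+z(n)}$.
\end{defi}

When $\omega_1=\omega_1^L$, the set of certificates is $\Pi^1_2$. Indeed, the definition requires of all countable $\alpha<\beta$ that the structures decoded at $\alpha$ and $\beta$ have the stated form, that their distinguished elements cohere, and that covering and homogeneity hold at $\alpha,\beta$. This is $\Pi_1$ over $\HC$.

\begin{defi}
Suppose that $u$ presents $X$. A condition in $\bbQ(X,r,u)$ is a pair $(\rho,F)$ with the following properties.
\begin{enumerate}
\item $\rho\in2^{<\omega}$, and $F\subseteq|\rho|\times\omega\times\omega_1$ is finite.
\item For $n<|\rho|$ and $k\in\omega$, the set $\{\alpha:(n,k,\alpha)\in F\}$ is $0$-homogeneous for $c_{X,2n+i}$, where $i=(r\oplus u\oplus\rho)(n)$.
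\end{enumerate}
Put $(\rho',F')\leq(\rho,F)$ if $\rho'\supseteq\rho$, $F'\supseteq F$, and $\rho'(j)=0$ whenever $|\rho|\leq j<|\rho'|$ and $j\in\bigcup_{v\in F}A_v$.
\end{defi}

Let $y$ be the union of the generic first coordinates. By almost disjointness and density, $\dec(y)$ is the union of the second coordinates. Given $n$ and $\alpha$, we can extend $\rho$ by zeros and then add $(n,k,\alpha)$ with an unused $k$. So $r\oplus u\oplus y$ is a certificate, and it remains one as long as $\omega_1$ is preserved.

Call a finite support iteration over $W$ \emph{admissible} if each iterand is either forced to be $\sigma$-centered or has the form $\bbQ(X_\xi,\dot r_\xi,\dot u_\xi)$. Here the $X_\xi$ are distinct members of $W$, and $\dot u_\xi$ is forced to present $X_\xi$. Stages of the second kind are \emph{coding stages}, and $z_\xi$ is the certificate added at such a stage.

\begin{prop}\label{exact}
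An admissible iteration $\bbP$ is ccc, and it forces that the reals $z_\xi$ are the only certificates.
\end{prop}

\begin{proof}
Fix names for decompositions of the $\sigma$-centered iterands into countably many centered sets. Call $p$ \emph{determined} if the following holds for each $\xi$ in its support. At a $\sigma$-centered stage, $p\res\xi$ decides the index of a centered set containing $p(\xi)$. At a coding stage, $p(\xi)$ is an actual pair $(\rho,F)$, and $p\res\xi$ decides $\dot r_\xi\res|\rho|$ and $\dot u_\xi\res|\rho|$. In the latter case $p$ decides $z_\xi\res|\rho|$, and we say that $p$ \emph{uses} the pairs $(X_\xi,2n+z_\xi(n))$ for $n<|\rho|$. Determined conditions are dense, by induction on the length of the iteration.

Let $p_\nu$, $\nu<\omega_1$, be determined, and let $\alpha_\nu$ be distinct countable ordinals. Let $o_\nu$ consist of $\alpha_\nu$ and the third entries of all triples occurring at coding stages of $p_\nu$. After thinning out, we have:
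\begin{itemize}
\item the supports form a $\Delta$-system, and on its root the centered sets, the strings $\rho$ and the decided initial segments do not depend on $\nu$;
\item the $o_\nu$ form a $\Delta$-system whose root $o$ contains no $\alpha_\nu$;
\item at each coding stage in the root, the triples with third entry in $o$ do not depend on $\nu$.
\end{itemize}
Apply Lemma~\ref{colors} to the sets $o_\nu\setminus o$, requesting color $0$ for all pairs used on the root. The resulting conditions $p_\nu,p_{\nu'}$ are compatible: at a coding stage in the root take the union of the two sets $F$, and at the other stages in the root use centeredness. So $\bbP$ is ccc. If $(X,m)\in W$ is used by no $p_\nu$, we may also request color $1$ for it, and obtain
\begin{equation}\label{one}
p_\nu,p_{\nu'}\text{ are compatible and }c_{X,m}\{\alpha_\nu,\alpha_{\nu'}\}=1.
\end{equation}
The same thinning applies to pairs of conditions, with $o_\nu$ collecting the ordinals of both. Requesting color $0$ for everything used on either root shows that $\bbP\times\bbP$ is ccc.

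Consequently $\bbP$ adds no new $X\in2^{\omega_1}$ with all proper initial segments in $W$. For otherwise we could choose increasing ordinals $\gamma_\nu$ and pairs of conditions which decide $\dot X\res\gamma_\nu$ in the same way and $\dot X\res\gamma_{\nu+1}$ in different ways. These pairs would form an uncountable antichain in $\bbP\times\bbP$.

Now suppose that $z$ is a certificate different from every $z_\xi$, and let $X$ be the function presented in it. Then $X\in W$. At most one $X_\xi$ equals $X$. So there is $m=2n+z(n)$ such that $(X,m)$ is not of the form $(X_\xi,2n'+z_\xi(n'))$. Also, $c_{X,m}$ has an uncountable $0$-homogeneous set. Take a condition forcing both facts about $(X,m)$. Below it choose determined $p_\nu$ which force distinct ordinals $\alpha_\nu$ into that set. No $p_\nu$ uses $(X,m)$, so \eqref{one} gives a contradiction.
\end{proof}

\subsection{Zhang's forcing for a perfect family of generators}

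A new generator must compute its own certificate. We therefore add a family of candidates first, certify the family, and let the certificate select one of its members.

\begin{defi}
Let $\calG$ be a scattering group of any size, and let $\vec r$ assign a real $r_w\in2^\omega$ to each word $w$. A condition in $\bbZ(\calG,\vec r)$ is a triple $(n,\langle s_\tau:\tau\in2^n\rangle,E)$, where each $s_\tau$ is a finite partial injection. Put $(n',\vec s\,',E')\leq(n,\vec s,E)$ if $n'\geq n$, $E'\supseteq E$, and for every $\tau\in2^{n'}$:
\begin{enumerate}
\item $s'_\tau$ is an $(E,\emptyset)$-extension of $s_{\tau\res n}$;
\item if $w$ is an $E$-word and $k\in\mk(w[s'_\tau])\setminus\mk(w[s_{\tau\res n}])$, then $\sigma_k\subseteq\tau\oplus(r_w\res n')$.
\end{enumerate}
\end{defi}

This relation is transitive. Finitely many conditions with the same $n$ and $\vec s$ have a common extension, so the forcing is $\sigma$-centered. Let $\Phi$ be the set of pairs $(n,\vec s)$ occurring in the generic filter, regarded as a real. For $z\in2^\omega$ put
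\[
\Phi(z)=\bigcup\{s_{z\res n}:(n,\vec s)\in\Phi\}.
\]

\begin{lem}\label{family}
Let $z$ belong to any outer model of the generic extension, and let $f=\Phi(z)$. Then:
\begin{enumerate}
\item $f$ is a permutation which is free over $\calG$, and $\langle\calG,f\rangle$ is scattering;
\item $w[f]$ displays $z\oplus r_w$ for every word $w$;
\item $f$ densely diagonalizes every $\calG$-positive tree of the ground model.
\end{enumerate}
\end{lem}

\begin{proof}
In any condition we can enlarge $E$, and we can increase $n$ by copying the injections. We can also replace each $s_\tau$, independently of the others, by a silent $(E,\emptyset)$-extension. By Corollary~\ref{onepair} and Lemma~\ref{scatter}, each of the following therefore holds densely, for all $\tau$ at once:
\begin{itemize}
\item a given number is in the domain and range of $s_\tau$;
\item $s_\tau$ satisfies a given instance of the conclusion of Lemma~\ref{scatter};
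\item for a given node $t$ of a positive tree, $s_\tau$ meets $t'\setminus t$ for some node $t'\supseteq t$.
\end{itemize}
Together with \eqref{free}, this gives (1) and (3) for every $z$.

Given an $E$-word $w$, we can apply Lemma~\ref{mark} to each $s_\tau$ with the label $\tau\oplus(r_w\res n)$. This extends the condition, since no other $E$-word gains a mark. Hence the marks of $w[f]$ have arbitrarily long labels. By the definition of the order, almost all of these marks have labels contained in $z\oplus r_w$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{main} for $\kappa>\aleph_1$]
We describe an admissible iteration over $W$. To \emph{certify} a real $r$ means to take an unused $X\in2^{\omega_1}\cap W$, add a real $u$ presenting $X$, and force with $\bbQ(X,r,u)$.

First add $\lambda$ Cohen reals. Choose distinct reals $a_\nu$ for the cardinals $\nu\in[\kappa,\lambda]$, with $a_\kappa$ recursive. For each $\nu$ we build a scattering group $\calF_\nu$, starting with the trivial group and taking unions at limits. The rest of the iteration consists of $\kappa$ rounds, each with three parts.
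\begin{enumerate}
\item Add a Hechler real.
\item Fix a well-order of the present reals which end-extends those of the earlier rounds. In $\lambda$ steps, certify $0^\frown(y\oplus y')$ for every pair with $y$ before $y'$.
\item For each $\nu$, do the following $\nu$ times. For each word $w$ over the present group $\calF_\nu$, choose finitely many generators which generate its coefficients, and let $r_w$ be the join of their certificates. Force with $\bbZ(\calF_\nu,\vec r)$ to obtain $\Phi$. Certify $1^\frown(a_\nu\oplus\Phi)$ to obtain $z$. Adjoin $\Phi(z)$ to $\calF_\nu$, and call $z$ the certificate of this generator.
\end{enumerate}

By Lemma~\ref{family}, the groups remain scattering. The iteration has $\lambda$ many steps, so there are enough functions $X$. It is ccc, its iterands have size at most $\lambda$, and $\lambda^{\aleph_0}=\lambda$. Thus cofinalities are preserved and $\mathfrak c=\lambda$. Since $\kappa$ is regular and uncountable, every real appears before some round. So the Hechler reals form a scale, and $\mathfrak b=\mathfrak d=\kappa$.

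The orders from (2) unite to a well-order $<$ of the reals. By Proposition~\ref{exact}, $y<y'$ iff $0^\frown(y\oplus y')$ has a certificate. So $<$ is $\Sigma^1_3$, and hence $\Delta^1_3$.

The final group $\calF_\nu$ is cofinitary and has size $\nu$. Any countable sequence of $\calF_\nu$-positive trees appears before some round, and its terms are positive for every subgroup. By Lemma~\ref{family}, a generator added to $\calF_\nu$ in that round densely diagonalizes all of them. So $\calF_\nu$ is tight. Lemma~\ref{thin} and Corollary~\ref{lower} now give $\ag=\kappa$.

Finally, each $g\in\calF_\nu\setminus\{1\}$ entered the group as some $w[\Phi(z)]$, and therefore computes $z\oplus r_w$. Together with Proposition~\ref{exact}, this shows that $g\in\calF_\nu$ iff
\begin{quote}
there are finitely many reals $z_i$ recursive in $g$ such that each $z_i$ is a certificate for a real of the form $1^\frown(a_\nu\oplus\Phi_i)$, and $g$ lies in the group generated by the $\Phi_i(z_i)$.
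\end{quote}
The real $\Phi_i$ is read off from $z_i$, and the existential quantifiers range over Turing indices and group words, that is, over natural numbers. Since being a certificate is $\Pi^1_2$, the group $\calF_\nu$ is $\Pi^1_2(a_\nu)$. In particular $\calF_\kappa$ is $\Pi^1_2$.
\end{proof}

\section{Further applications}

\begin{cor}
If there is a $\Sigma^1_2(a)$ maximal cofinitary group, then there is a $\Pi^1_1(a)$ maximal cofinitary group of the same size. If the first is tight, the second can be taken to be tight.
\end{cor}

\begin{proof}
If the given group has a perfect subset, then it has size $\mathfrak c$ and is not tight. In this case use the theorem that a $\Delta^1_1$ maximal cofinitary group exists (\cite{HS}; see \cite[Theorem 2.1]{Sc}). Such a group is uncountable and Borel, so it has size $\mathfrak c$. Otherwise the given group is a subset of $L[a]$ and has size $\aleph_1$. By Theorem~\ref{criterion}, $\calG^a$ is then tight, and it too has size $\aleph_1$.
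\end{proof}

\begin{cor}
Under CH there is a tight cofinitary group which remains tight in every generic extension in which any ground model cofinitary group is maximal.
\end{cor}

\begin{proof}
Apply Corollary~\ref{lower} and Theorem~\ref{preserve} in the extension, with $M$ the ground model.
\end{proof}

\section{Questions}

Both $\mathfrak d$ and $\mathfrak c$ have uncountable cofinality. So the only hypothesis of Theorem~\ref{main} which is not forced on us by ZFC is the regularity of $\kappa$. Our proof uses it to obtain the lower bound on $\ag$ from $\mathfrak b=\kappa$.

\begin{question}
Can $\ag=\mathfrak d$ be singular in a model with a $\Delta^1_3$ well-order of the reals and a $\Pi^1_2$ tight witness to $\ag$?
\end{question}

We also do not know whether the last clause of Theorem~\ref{main} extends to $\kappa=\aleph_1$.

\begin{question}
Is it consistent that $\mathfrak d=\aleph_1$ and $\mathfrak c>\aleph_2$, that there is a $\Pi^1_1$ tight cofinitary group, and that there are $\mathbf\Pi^1_2$ tight cofinitary groups of all uncountable sizes up to $\mathfrak c$?
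\end{question}

\end{document}
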